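\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Regularity and scattering of matrix and Moyal dromions of the Davey-Stewartson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $(M,N)$-dromion solutions of the noncommutative Davey-Stewartson I equations for every matrix size and every Moyal product on space-time, with no expansion in the deformation parameters. A necessary and sufficient condition for the Grammian to be invertible is given. We then prove that each solution separates into $MN$ single dromions, up to an exponentially small error, and express their parameters as quasideterminants. The scattering law and the masses are independent of the deformation. The shape of a dromion is not, and for scalar fields we obtain it in closed form. For sufficiently large matrices, any redistribution of positive masses that preserves the total can occur in a collision.
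\end{abstract}

\section{Introduction}
The Davey-Stewartson (DS) equations \cite{DS} are among the few integrable systems in $(2+1)$ dimensions with solitons that decay exponentially in every spatial direction. These solutions of the DSI equations were found by Boiti \textit{et al.}\ \cite{BLMP} and named \textit{dromions} by Fokas and Santini \cite{FS}.

In the commutative case their interactions are well understood. Hietarinta and Hirota \cite{HH} constructed multidromion solutions by the bilinear method, and Gilson and Nimmo \cite{GN2} used Grammians to obtain conditions for regularity and the full asymptotics. Dromions can exchange mass when they collide, see Santini \cite{San} and the review \cite{BMP}.

Solutions of matrix DS equations have been given by Leznov and Yuzbashyan \cite{LY}, by Dimakis and M\"uller-Hoissen \cite{DMH} and recently by Zhang, Li and Shen \cite{ZLS}. Our starting point is the work of Gilson and Macfarlane \cite{GM}, who derived quasigrammian solutions over an unspecified noncommutative ring and obtained dromions from them for $2\times2$ matrices. They found a sufficient condition for regularity of the $(1,1)$-dromion, and a condition for one incoming dromion of the $(2,2)$-dromion solution to be absent.

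A second kind of noncommutativity comes from the Moyal product, which was introduced into the DS equations by Hamanaka \cite{Ham}. Here a quasideterminant contains the inverse of a nonlocal operator, and it is not clear that it defines a function. The Moyal multisolitons of the Kadomtsev-Petviashvili and related equations in \cite{Pan,Ham2,HO} are treated by series, or on the assumption that such inverses exist. The conclusion of \cite{Ham2,HO} is that the asymptotic solitons are the commutative ones, because each depends on one linear combination of the coordinates. That argument is not available for a dromion, which depends on two.

In this paper we treat both kinds of noncommutativity together. The fields are $d\times d$ matrices, and the Moyal product is arbitrary in size and may involve time. In section \ref{sec:qg} we rewrite the quasigrammian of \cite{GM} so that all its entries are bounded, and in sections \ref{sec:der} and \ref{sec:ver} we verify that it solves the equations.

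The main results are in section \ref{sec:drom}. We determine exactly when the Grammian is invertible (Result \ref{res:reg}) and find all the incoming and outgoing dromions for any $M$ and $N$ (Result \ref{res:asy}). For $d=2$ and no deformation, these complete the calculations begun in \cite{GM}. We then compute a single Moyal dromion explicitly, and find that its rate of decay changes at a critical value of the deformation (Result \ref{res:one}). We end with the exchange of mass in collisions (Result \ref{res:mass}).

\section{Noncommutative Davey-Stewartson equations}\label{sec:eq}
We take the system of \cite{GM} in the DSI case $\sigma=-1$, with $r=q^\dag$, where $^\dag$ is the conjugate transpose. In the variables $X=x+y$, $Y=x-y$, $U=-\ii A_1$, $V=\ii A_2$ it reads
\begin{subequations}\label{eq:ds}
\begin{gather}
\ii q_t+q_{XX}+q_{YY}+U\star q+q\star V=0,\label{eq:ds1}\\
U_Y=-\tfrac12(q\star q^\dag)_X,\qquad V_X=-\tfrac12(q^\dag\star q)_Y.\label{eq:ds2}
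\end{gather}
\end{subequations}
Here $q,U,V$ are $d\times d$ matrices, with $U$ and $V$ Hermitian. The reduction $r=-q^\dag$ gives the same system with $Y=y-x$, so both signs are covered.

Write $z=(X,Y,t)$ and let $\theta$ be any real antisymmetric $3\times3$ matrix. Matrix entries are multiplied by the Moyal product
\begin{equation}\label{eq:moyal}
(f\star g)(z)=\frac1{(2\pi)^3}\iint f(z+\tfrac12\theta k)\,g(z+y)\,e^{\ii k\cdot y}\,\ud k\,\ud y,
\end{equation}
for which $[z^\mu,z^\nu]_\star=\ii\theta^{\mu\nu}$. The ordinary matrix equations are the case $\theta=0$.

On smooth functions with all derivatives bounded, the oscillatory integral (\ref{eq:moyal}) is an associative product. It commutes with translations, obeys the Leibniz rule and satisfies $(f\star g)^\dag=g^\dag\star f^\dag$ \cite{Rie}. Two functions of the same real linear form multiply pointwise, and for real $k$
\begin{equation}\label{eq:wave}
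e^{\ii k\cdot z}\star g=e^{\ii k\cdot z}g(z+\tfrac12\theta k),\qquad
g\star e^{\ii k\cdot z}=e^{\ii k\cdot z}g(z-\tfrac12\theta k).
\end{equation}

Let $\cA$ be the space of functions on $\mathbb R^3$ with a bounded holomorphic extension to some tube $|\im z|<\delta$. For a nonzero $\omega\in\mathbb R^3$, let $\cI_\omega$ consist of those $f\in\cA$ that decay exponentially near the direction $\omega$. By this we mean that there are $C,\delta>0$ and an open cone containing $\omega$ such that
\[
|f(z)|\le Ce^{-\delta|z|}\quad\text{when $\re z$ is in the cone and $|\im z|<\delta$.}
\]
By Cauchy's estimates, both spaces are closed under differentiation. The following properties are proved in the Appendix.
\begin{enumerate}
\item[(P1)] $\cA$ is closed under $\star$. If $f_n\to f$ and $g_n\to g$ boundedly and locally uniformly on a fixed tube, then $f_n\star g_n\to f\star g$ in the same sense on a smaller tube.
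\item[(P2)] $\cI_\omega$ is a two-sided ideal of $\cA$.
\item[(P3)] If $c>0$ and $F_1,F_2$ are square matrices over $\cA$, then $cI+F_1^\dag\star F_1+F_2^\dag\star F_2$ is invertible over $\cA$.
\end{enumerate}
From now on, inverses of matrices over $\cA$ are taken with respect to $\star$.

\section{Quasideterminants}
We need only a few facts about quasideterminants, for which we refer to \cite{GGRW}. Let $H$ be a block matrix, and let $H_{SD}$ be its submatrix with block rows in $S$ and block columns in $D$. For disjoint $S$ and $D$ we write
\begin{equation}
H_{D|S}=\begin{vmatrix}H_{SS}&H_{SD}\\H_{DS}&\boxed{H_{DD}}\end{vmatrix}
=H_{DD}-H_{DS}H_{SS}^{-1}H_{SD}.
\end{equation}
Suppose that $H$ is constant and positive definite. Then so is $H_{D|S}$, and
\begin{equation}\label{eq:schur}
\det H_{D|S}=\det H_{S\cup D,\,S\cup D}\big/\det H_{SS}.
\end{equation}
If $K=H^{-1}$ and the sets $S,D,R$ partition the indices, then
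\begin{equation}\label{eq:dual}
(K_{D|R})^{-1}=H_{D|S},
\end{equation}
since each side is the $(D,D)$ block of $(K_{D\cup R,\,D\cup R})^{-1}=H_{D\cup R|S}$.

\section{Quasigrammian solutions with bounded entries}\label{sec:qg}
We use unprimed indices $1,\ldots,M$ for the variable $X$ and primed indices $1',\ldots,N'$ for $Y$. The letters $a,b$ stand for indices of either type. Choose complex constants $p_a$ with $\re p_a>0$, and define real linear forms $\eta_a,\chi_a$ by
\begin{equation}
\eta_j+\ii\chi_j=p_jX+\ii p_j^2t,\qquad
\eta_{k'}+\ii\chi_{k'}=p_{k'}Y-\ii p_{k'}^2t.
\end{equation}
Then $\eta_j=(\re p_j)(X-u_jt)$ and $\eta_{k'}=(\re p_{k'})(Y-u_{k'}t)$, with velocities $u_j=2\im p_j$ and $u_{k'}=-2\im p_{k'}$. We assume throughout that
\begin{equation}\label{eq:order}
u_1<\dots<u_M,\qquad u_{1'}<\dots<u_{N'}.
\end{equation}

The matrices below are made of $d\times d$ blocks. Put
\begin{align*}
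v&=(I_d,\ldots,I_d,0,\ldots,0),&P&=\diag(p_1I_d,\ldots,p_MI_d,0,\ldots,0),\\
w&=(0,\ldots,0,I_d,\ldots,I_d),&Q&=\diag(0,\ldots,0,p_{1'}I_d,\ldots,p_{N'}I_d).
\end{align*}
Let $G_{ab}=I_d/(p_a^*+p_b)$ if $a,b$ have the same type, and $G_{ab}=0$ otherwise. Each of the two parts of $G$ is a Gram matrix of independent exponentials on a half-line. Hence $G>0$, and
\begin{equation}\label{eq:lyap}
P^\dag G+GP=v^\dag v=:\Pi,\qquad Q^\dag G+GQ=w^\dag w=:\Sigma.
\end{equation}
Finally, let $H$ be a constant invertible Hermitian matrix of size $(M+N)d$, and put $K=H^{-1}$.

The dromions of \cite{GM} have the form $q=2vE(K+\Phi)^{-1}E^\dag w^\dag$, where $E$ is the diagonal matrix of the exponentials $e^{\eta_a+\ii\chi_a}$ and $\Phi=E^\dag GE$. The entries of $E$ are unbounded, so we replace $E$ by a quotient of bounded matrices. With $s(\eta)=(1+e^{-2\eta})^{-1/2}$, define matrices over $\cA$ by
\begin{equation}
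A=\diag\bigl(e^{\ii\chi_a}\star s(\eta_a)\,I_d\bigr),\qquad B=\diag\bigl(s(-\eta_a)\,I_d\bigr).
\end{equation}
Since $s(\eta)=e^\eta s(-\eta)$, we have formally $A=E\star B$, apart from positive constants that can be absorbed in $H$. This suggests replacing $K+\Phi$ by
\begin{equation}\label{eq:T}
T=B\star KB+A^\dag\star GA.
\end{equation}
Whenever $T$ is invertible over $\cA$, we define the quasigrammian
\begin{equation}
Z=-\begin{vmatrix}T&A^\dag\\A&\boxed{0}\end{vmatrix}=A\star T^{-1}\star A^\dag
\end{equation}
and the fields
\begin{equation}\label{eq:sol}
q=2vZw^\dag,\qquad U=2vZ_Xv^\dag,\qquad V=2wZ_Yw^\dag.
\end{equation}
For $\theta=0$, $d=2$ and $M=N$, this $q$ is that of \cite{GM}.

\section{Derivatives of the quasigrammian}\label{sec:der}
To shorten the formulae, we now omit the sign $\star$ between matrices. Let $\partial$ be $\partial_X$, $\partial_Y$ or $\partial_t$, and let $\Lambda$ be $P$, $Q$ or $\ii(P^2-Q^2)$ respectively. Since $s'=(1-s^2)s$ and $s(\eta)^2+s(-\eta)^2=1$, we have
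\[
\partial A=\Lambda A+A\Xi,\qquad \partial B=B\Xi=\Xi B,\qquad
\Xi=-\diag\bigl((\partial\eta_a)s(\eta_a)^2I_d\bigr).
\]
Therefore $\partial T=\Xi T+T\Xi+A^\dag(\Lambda^\dag G+G\Lambda)A$. The terms in $\Xi$ cancel from the derivative of $Z$, leaving
\begin{equation}
\partial Z=\Lambda Z+Z\Lambda^\dag-Z(\Lambda^\dag G+G\Lambda)Z.
\end{equation}
By (\ref{eq:lyap}), $GP^2-P^{\dag2}G=\Pi P-P^\dag\Pi$, and similarly for $Q$. Thus
\begin{subequations}\label{eq:ric}
\begin{align}
Z_X&=PZ+ZP^\dag-Z\Pi Z,\label{eq:ZX}\\
Z_Y&=QZ+ZQ^\dag-Z\Sigma Z,\label{eq:ZY}\\
\ii Z_t&=C_1-C_2,
\end{align}
\end{subequations}
where
\begin{align*}
C_1&=ZP^{\dag2}-P^2Z+Z(\Pi P-P^\dag\Pi)Z,\\
C_2&=ZQ^{\dag2}-Q^2Z+Z(\Sigma Q-Q^\dag\Sigma)Z.
\end{align*}

\section{Direct verification of the quasigrammian solutions}\label{sec:ver}
We now show that (\ref{eq:sol}) solves (\ref{eq:ds}). The calculation is of the same kind as those in \cite{GN,DMH,GM}. Differentiating (\ref{eq:ZX}) gives
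\begin{align*}
Z_{XX}+2Z_X\Pi Z&=PZ_X+Z_XP^\dag+Z_X\Pi Z-Z\Pi Z_X\\
&=P^2Z+PZP^\dag+Z_XP^\dag-Z(\Pi P-P^\dag\Pi)Z-Z\Pi ZP^\dag\\
&=2Z_XP^\dag-C_1.
\end{align*}
In the same way, (\ref{eq:ZY}) gives $Z_{YY}+2Z\Sigma Z_Y=2QZ_Y+C_2$. Adding these, we obtain
\begin{equation}
\ii Z_t+Z_{XX}+Z_{YY}+2Z_X\Pi Z+2Z\Sigma Z_Y=2Z_XP^\dag+2QZ_Y.
\end{equation}
We multiply by $2v$ on the left and by $w^\dag$ on the right. As $vQ=0$ and $wP=0$, the result is (\ref{eq:ds1}). For the same reason, (\ref{eq:ric}) gives
\begin{equation}\label{eq:dens}
(vZv^\dag)_Y=-\tfrac14q\star q^\dag,\qquad (wZw^\dag)_X=-\tfrac14q^\dag\star q,
\end{equation}
from which (\ref{eq:ds2}) follows. The fields $U$ and $V$ are Hermitian because $Z$ is.

\section{Dromion solutions}\label{sec:drom}
\subsection{Behaviour in a fixed direction}\label{sec:dir}
Fix a nonzero $\omega\in\mathbb R^3$ and write $\equiv$ for equality modulo $\cI_\omega$. By (P2), such congruences can be multiplied and inverted. Let $S$, $D$, $R$ be the sets of indices for which $\eta_a(\omega)$ is positive, zero and negative respectively. With the blocks in this order,
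\[
A\equiv\diag(\Upsilon,A_D,0),\qquad B\equiv\diag(0,B_D,I),
\]
where $\Upsilon=\diag(e^{\ii\chi_a}I_d)_{a\in S}$ is unitary. Suppose that $T$ and $K_{RR}$ are invertible, and put
\[
L=\begin{pmatrix}I&-\Upsilon^\dag G_{SS}^{-1}G_{SD}A_D&0\\0&I&0\\0&-K_{RR}^{-1}K_{RD}B_D&I\end{pmatrix}.
\]
This matrix is invertible, and multiplying out gives
\begin{subequations}
\begin{align}
L^\dag TL&\equiv\diag\bigl(\Upsilon^\dag G_{SS}\Upsilon,\;T_\omega,\;K_{RR}\bigr),\\
T_\omega&=B_DK_{D|R}B_D+A_D^\dag G_{D|S}A_D.\label{eq:Tomega}
\end{align}
\end{subequations}
Hence $T_\omega$ is invertible modulo $\cI_\omega$. If each of $x,y$ is $v$ or $w$, it follows that
\begin{equation}\label{eq:red}
xZy^\dag\equiv x_SG_{SS}^{-1}y_S^\dag+\tilde x\,A_DT_\omega^{-1}A_D^\dag\,\tilde y^\dag,
\qquad \tilde x=x_D-x_SG_{SS}^{-1}G_{SD}.
\end{equation}

The matrix $G$ does not couple the two types of index. So $v_SG_{SS}^{-1}w_S^\dag=0$, the primed blocks of $\tilde v$ vanish, and so do the unprimed blocks of $\tilde w$. Consequently
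\begin{equation}\label{eq:zero}
q\equiv0\quad\text{unless $D$ contains indices of both types.}
\end{equation}

For $a\in D$, the remaining block of $\tilde v$ or $\tilde w$ is $\gamma_aI_d$, where
\begin{equation}\label{eq:gamma}
\gamma_a=\prod_b\frac{p_a-p_b}{p_a+p_b^*},\qquad\text{and}\qquad G_{a|S}=\frac{|\gamma_a|^2}{2\re p_a}I_d.
\end{equation}
The product is over those $b\in S$ with the same type as $a$. To see this, note that the block is a rational function of $p_a$ which tends to $I_d$ at infinity, has at most simple poles at the points $-p_b^*$, and vanishes at the points $p_b$. The second formula follows from (\ref{eq:schur}) and Cauchy's determinant.

\subsection{Regularity conditions}
\begin{result}\label{res:reg}
For all $d$, $M$, $N$ and $\theta$, the matrix $T$ is invertible over $\cA$ if and only if $H$ is positive definite. In that case (\ref{eq:sol}) is a bounded real-analytic solution of (\ref{eq:ds}) on the whole of $\mathbb R^3$.
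\end{result}

Suppose first that $H>0$, and choose $c>0$ with $K\ge cI$ and $G\ge cI$. Since $A^\dag A+B^2=I$,
\[
T=cI+B(K-cI)B+A^\dag(G-cI)A.
\]
This is invertible by (P3), and section \ref{sec:ver} applies.

Conversely, suppose that $T$ is invertible. Order the indices as $1,\ldots,M$, $1',\ldots,N'$, fix an index $a$, and let $R$ be the set of later indices. We show that $K_{RR}>0$ implies $K_{a|R}>0$. Induction from the last index then gives $K>0$.

If $a=j$, take $\omega=(u_j,u_{1'}-1,1)$. If $a=k'$, take $\omega=(u_M+1,u_{k'},1)$. By (\ref{eq:order}), this direction has $D=\{a\}$ and the required set $R$. Let $\lambda$ be an eigenvalue of the Hermitian matrix $K_{a|R}$. On diagonalising this matrix in (\ref{eq:Tomega}), we see that the real function
\[
g=\lambda\,s(-\eta_a)^2+\frac{|\gamma_a|^2}{2\re p_a}\,s(\eta_a)^2
\]
satisfies $h\star g\equiv1$ for some $h\in\cA$.

Translate this relation by $n\omega$, which leaves $g$ unchanged, and let $n\to\infty$. By Montel's theorem and (P1), a subsequence gives $h_\infty\star g=1$ with $h_\infty\in\cA$. Taking adjoints shows that $g$ also has a right inverse, so $h_\infty$ is its unique inverse. It is therefore invariant under every translation that fixes $\eta_a$, and so is a function of $\eta_a$ alone. Thus the pointwise reciprocal $1/g=h_\infty$ is bounded. But $g$ tends to $\lambda$ as $\eta_a\to-\infty$ and to a positive number as $\eta_a\to+\infty$. Hence $\lambda>0$, as required.

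When $\theta=0$, the condition $H>0$ is also equivalent to the absence of zeros of the denominator $\det(I+H\Phi)$ of \cite{GM}. Indeed, $K+\Phi$ tends to $K$ as $X,Y\to-\infty$ and is positive definite for large $X,Y$.

\subsection{$(M,N)$-dromion solution - asymptotics}
From now on $H>0$. We call the solution with $M=N=1$ a \textit{single dromion}. In this case $T$, and hence $T^{-1}$, depends only on $\eta_1$ and $\eta_{1'}$, so that
\begin{equation}\label{eq:single}
q=e^{\ii\chi_1}\star F(\eta_1,\eta_{1'})\star e^{-\ii\chi_{1'}}
\end{equation}
for some matrix function $F$. By (\ref{eq:wave}), this is a plane wave multiplied by a translate of $F$. By (\ref{eq:zero}), applied to the directions in the plane $t=0$, the function $F$ and its derivatives decay exponentially. A single dromion is thus a localised wave of fixed shape with velocity $(u_1,u_{1'})$.

For the general solution, put $D=\{j,k'\}$ and
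\[
S^+=\{i:i<j\}\cup\{l':l<k\},\qquad S^-=\{i:i>j\}\cup\{l':l>k\}.
\]
Taking $S=S^\pm$ in (\ref{eq:gamma}), define the positive definite $2d\times2d$ matrices
\begin{equation}\label{eq:Hpm}
H^\pm_{jk}=\gamma\begin{vmatrix}H_{SS}&H_{SD}\\H_{DS}&\boxed{H_{DD}}\end{vmatrix}\gamma^\dag,
\qquad\gamma=\diag(\gamma_jI_d,\gamma_{k'}I_d).
\end{equation}
These do not depend on $\theta$.

\begin{result}\label{res:asy}
Let $q^\pm_{jk}$ be the single dromion with parameters $p_j$, $p_{k'}$ and $H^\pm_{jk}$. There are constants $C,\varepsilon>0$ such that
\begin{equation}\label{eq:resolve}
\Bigl|\,q-\sum_{j=1}^M\sum_{k=1}^Nq^\pm_{jk}\Bigr|\le Ce^{-\varepsilon(|X|+|Y|+|t|)}
\qquad\text{for all $X,Y$ and $\pm t\ge0$.}
\end{equation}
Each derivative of the difference satisfies an estimate of the same form.
\end{result}

The closed hemisphere of directions with $\pm t\ge0$ is compact. It is therefore enough to prove that $q\equiv\sum q^\pm_{jk}$ for each $\omega$ in it. If $\omega$ is not a positive multiple of one of the vectors $\pm(u_j,u_{k'},1)$, then every term is congruent to zero by (\ref{eq:zero}).

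Now let $\omega=\pm(u_j,u_{k'},1)$. Then $D=\{j,k'\}$ and $S=S^\pm$, and all the single dromions other than $q^\pm_{jk}$ are congruent to zero. Equations (\ref{eq:dual}) and (\ref{eq:gamma}) give
\[
K_{D|R}=\gamma^\dag(H^\pm_{jk})^{-1}\gamma,\quad G_{D|S}=\gamma^\dag G_{DD}\gamma,\quad
\tilde v=v_D\gamma,\quad\tilde w=w_D\gamma.
\]
Since $\gamma$ commutes with $A_D$ and $B_D$, we have $T_\omega=\gamma^\dag T^\pm_{jk}\gamma$, where $T^\pm_{jk}$ is the matrix (\ref{eq:T}) belonging to $q^\pm_{jk}$. The factors $\gamma$ cancel in (\ref{eq:red}), and so $q\equiv q^\pm_{jk}$. This proves (\ref{eq:resolve}). The statement for derivatives holds because $\cI_\omega$ is closed under differentiation.

\subsection{$(1,1)$-dromion solution - closed form}
Let $d=M=N=1$, and write $p,p',u,u'$ for $p_1,p_{1'},u_1,u_{1'}$. Define
\[
e^\xi=\frac{e^{2\eta_1}}{2K_{11}\re p},\qquad e^\zeta=\frac{e^{2\eta_{1'}}}{2K_{1'1'}\re p'},\qquad
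\rho=\frac{H_{11'}}{\sqrt{H_{11}H_{1'1'}}},\qquad\kappa=1-|\rho|^2.
\]
Then $\kappa>0$ and $[\xi,\zeta]_\star=\ii\hbar$, where
\begin{equation}
\hbar=4\re p\,\re p'\,\bigl(\theta^{XY}-u'\theta^{Xt}+u\theta^{Yt}\bigr).
\end{equation}
The entries of $T$ are
\begin{gather*}
T_{11}=K_{11}s(-\eta_1)^2(1+e^\xi),\qquad T_{1'1'}=K_{1'1'}s(-\eta_{1'})^2(1+e^\zeta),\\
T_{11'}=T_{1'1}^\dag=K_{11'}\,s(-\eta_1)\star s(-\eta_{1'}),
\end{gather*}
and block inversion gives
\[
(T^{-1})_{11'}=-T_{11}^{-1}\bigl(1-T_{11'}T_{1'1'}^{-1}T_{1'1}T_{11}^{-1}\bigr)^{-1}T_{11'}T_{1'1'}^{-1}.
\]
We move the factor $s(-\eta_1)$ to the left by the identity $(1-xy)^{-1}x=x(1-yx)^{-1}$, in which each inverse exists if the other does. With $f(\xi)=1/(2\cosh\frac12\xi)$ and $n(\xi)=1/(1+e^\xi)$, we obtain
\begin{subequations}
\begin{align}
q&=4\rho\sqrt{\re p\,\re p'}\;e^{\ii\chi_1}\star\cD\star e^{-\ii\chi_{1'}},\\
\cD&=f(\xi)\star\bigl(1-|\rho|^2n(\zeta)\star n(\xi)\bigr)^{-1}\star f(\zeta).\label{eq:D}
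\end{align}
\end{subequations}
For $\hbar=0$ this is the usual profile $\cD=e^{(\xi+\zeta)/2}/(\kappa+e^\xi+e^\zeta+e^{\xi+\zeta})$. A change in the sign of $\hbar$ replaces $\cD$ by its complex conjugate, so we take $\hbar>0$.

We compute the inverse in (\ref{eq:D}) with Faddeev's quantum dilogarithm $\Phi_{\mathsf b}$ \cite{Fad}. The idea is borrowed from the inversion of quantised mirror curves by Kashaev, Mari\~no and Zakany \cite{KMZ}, who also list the properties of this function. Put $e_\hbar(\xi)=\Phi_{\mathsf b}(\xi/2\pi\mathsf b)$, where $\hbar=2\pi\mathsf b^2$. This function is meromorphic, has no zeros or poles in the strip $|\im\xi|<\pi+\hbar/2$, and satisfies
\[
e_\hbar(\xi-\ii\hbar/2)=(1+e^\xi)\,e_\hbar(\xi+\ii\hbar/2).
\]
Uniformly in horizontal strips, $e_\hbar(\xi)\to1$ as $\re\xi\to-\infty$, while $e^{-\ii\xi^2/2\hbar}e_\hbar(\xi)$ has a nonzero limit as $\re\xi\to+\infty$. Hence
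\begin{equation}
\Gamma(\xi)=\kappa^{\ii\xi/\hbar}\,\frac{e_\hbar(\xi-\log\kappa)}{e_\hbar(\xi)}
\end{equation}
and $1/\Gamma$ are holomorphic and bounded on closed substrips of $|\im\xi|<\pi+\hbar/2$. The functions $\Gamma_\pm=\Gamma(\xi\pm\ii\hbar/2)$ belong to $\cA$, and
\begin{equation}\label{eq:diff}
\Gamma_-=\bigl(1-|\rho|^2n(\xi)\bigr)\Gamma_+.
\end{equation}

\begin{result}\label{res:one}
The profile of the scalar Moyal dromion is
\begin{equation}\label{eq:closed}
\cD(\xi,\zeta)=\int_{-\infty}^{\infty}
\frac{\Gamma(\xi-\frac12\hbar k+\frac12\ii\hbar)}{\Gamma(\xi+\frac12\hbar k)}\;
\frac{e^{\ii k\zeta}\,\ud k}{4\cosh(\pi k)\cosh(\frac12\xi-\frac14\hbar k)}.
\end{equation}
As $\zeta\to+\infty$ with $\xi$ fixed,
\begin{equation}\label{eq:tail}
\cD\sim\begin{cases}
\dfrac{e^{-\zeta/2}}{2\cosh(\frac12\xi-\frac18\ii\hbar)},&0<\hbar<4\pi,\\[3ex]
\dfrac{2\pi\,\Gamma(\frac12\ii\hbar-\ii\pi)\;e^{2\ii\xi\zeta/\hbar}\,e^{-2\pi\zeta/\hbar}}
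{\hbar\,\Gamma(2\xi+\ii\pi)\cosh\bigl(2\pi(\xi+\ii\pi)/\hbar\bigr)},&\hbar>4\pi.
\end{cases}
\end{equation}
All the products in these two formulae are pointwise.
\end{result}

We first establish the identity
\begin{equation}\label{eq:key}
\bigl((1-n(\zeta))\star g_++n(\zeta)\star g_-\bigr)\star f(\zeta)=f(\zeta)\star g(\xi),
\qquad g_\pm=g(\xi\pm\ii\hbar/2).
\end{equation}
For $g=e^{\ii k\xi}$ with $k$ real, (\ref{eq:wave}) gives $g\star f(\zeta)=f(\zeta-\hbar k)\star g$. The identity then reduces to the elementary relation
\[
\frac{e^{\zeta-\hbar k/2}+e^{\hbar k/2}}{1+e^\zeta}\,f(\zeta-\hbar k)=f(\zeta).
\]
For $\nu>0$, a shift of contour shows that the Fourier transform of $e^{-\nu\xi^2}\Gamma(\xi)$ is $O(e^{-(1+\hbar/2)|k|})$. So (\ref{eq:key}) holds for this function by superposition. Letting $\nu\to0$ and using (P1), we obtain (\ref{eq:key}) for $g=\Gamma$.

In view of (\ref{eq:diff}), this says that
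\[
\bigl(1-|\rho|^2n(\zeta)\star n(\xi)\bigr)\star\Gamma_+\star f(\zeta)=f(\zeta)\star\Gamma,
\]
and therefore $\cD=\bigl(f(\xi)\Gamma_+\bigr)\star f(\zeta)\star\Gamma^{-1}$. Formula (\ref{eq:closed}) now follows from
\begin{gather*}
f(\zeta)=\int_{-\infty}^\infty\frac{e^{\ii k\zeta}\,\ud k}{2\cosh\pi k},\\
g(\xi)\star e^{\ii k\zeta}\star h(\xi)=g(\xi-\tfrac12\hbar k)\,h(\xi+\tfrac12\hbar k)\,e^{\ii k\zeta}.
\end{gather*}

The quotient of the functions $\Gamma$ in (\ref{eq:closed}) is holomorphic and bounded on closed substrips of $0\le\im k<1+2\pi/\hbar$. So the lowest pole of the integrand in the upper half-plane is $k=\ii/2$ if $\hbar<4\pi$, and $k=2(\xi+\ii\pi)/\hbar$ if $\hbar>4\pi$. In each case it is simple. We move the contour to a line just above this pole. The residue is nonzero and gives (\ref{eq:tail}), and the remaining integral is exponentially smaller.

When only $\theta^{XY}$ is nonzero and $|\hbar|\neq4\pi$, the dromion therefore decays as $Y\to+\infty$ at the exact rate
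\begin{equation}
\min\Bigl(\re p',\ \frac{\pi}{|\theta^{XY}|\re p}\Bigr).
\end{equation}
The slower rate cannot be seen at any finite order in $\theta$. Each coefficient in the formal expansion of (\ref{eq:D}) is a sum of bounded functions multiplied by derivatives of $f(\zeta)$, and so is $O(e^{-\zeta/2})$.

\subsection{Masses of the dromions}
We return to general $d$, and compute the mass $m=\iint\tr(qq^\dag)\,\ud X\,\ud Y$ of a single dromion, the product here being pointwise. For rapidly decreasing functions on a plane, the Moyal and pointwise products have the same integral. By (\ref{eq:single}), we may therefore replace $qq^\dag$ by $q\star q^\dag$. Then (\ref{eq:dens}) gives
\[
m=4\int\tr(Z_--Z_+)\,\ud X,\qquad Z_\pm=\lim_{Y\to\pm\infty}vZv^\dag.
\]
Applying (\ref{eq:red}) with $\omega=(0,\pm1,0)$, we find
\[
Z_\pm=e^{\ii\chi_1}\star\Bigl[e^{2\eta_1}\Bigl(K_\pm+\frac{e^{2\eta_1}}{2\re p_1}I_d\Bigr)^{-1}\Bigr]\star e^{-\ii\chi_1},
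\]
where $K_+=(H_{1|1'})^{-1}$ and $K_-=H_{11}^{-1}$. The outer factors only produce a translation, the same for both signs. The trace of the middle factor is $\partial_X\log\det\bigl(K_\pm+e^{2\eta_1}I_d/(2\re p_1)\bigr)$. Hence, for every $\theta$,
\begin{equation}\label{eq:mass}
m=4\log\frac{\det K_+}{\det K_-}=4\log\frac{\det H_{11}\,\det H_{1'1'}}{\det H}.
\end{equation}

This is zero exactly when $H_{11'}=0$. So the dromion $q^\pm_{jk}$ is absent from (\ref{eq:resolve}) if and only if
\begin{equation}
\begin{vmatrix}H_{SS}&H_{Sk'}\\H_{jS}&\boxed{H_{jk'}}\end{vmatrix}=0,\qquad S=S^\pm.
\end{equation}
The condition found in \cite{GM} corresponds to the case in which $S$ is empty.

Let $m^\pm_{jk}$ be the mass of $q^\pm_{jk}$. Let $\tau^+_{jk}$ be the principal minor of $H$ on the block indices $1,\ldots,j,1',\ldots,k'$, with $\tau^+_{00}=1$. From (\ref{eq:schur}), (\ref{eq:Hpm}) and (\ref{eq:mass}),
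\begin{equation}\label{eq:table}
m^+_{jk}=4\log\frac{\tau^+_{j,k-1}\,\tau^+_{j-1,k}}{\tau^+_{j-1,k-1}\,\tau^+_{jk}},\qquad
\sum_{i\le j,\;l\le k}m^+_{il}=4\log\frac{\tau^+_{j0}\,\tau^+_{0k}}{\tau^+_{jk}}.
\end{equation}
The same formulae hold for $m^-$ with the order of both sets of indices reversed. In particular, the incoming table $m^-$ and the outgoing table $m^+$ have the same total.

\subsection{Exchange of mass - matrix case}
We call a pair of $M\times N$ tables \textit{admissible} if all their entries are positive and their totals are equal.

\begin{result}\label{res:mass}
Fix $\theta$ and the $p_a$. If $d\ge2\min(M,N)-1$, then every admissible pair is the pair $(m^-,m^+)$ of some $(M,N)$-dromion solution. If $d<\min(M,N)$, then there is a nonempty open set of admissible pairs none of which occurs.
\end{result}

By the symmetry of (\ref{eq:table}) we may assume that $M\le N$. For the first statement we construct a family of scalar solutions and then take direct sums.

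Let $\alpha^\pm\in\mathbb R^M$ and $\beta^\pm\in\mathbb R^N$ be probability vectors with positive entries, and let $0\le\sigma<1$. Let $x^\pm$ be the unit vectors with entries $(\alpha^\pm_j)^{1/2}$. Let $O$ be the rotation in their plane that takes $x^-$ to $x^+$, with $O=I$ if they coincide. Its angle is acute, so $O+O^T>0$ and no principal minor of $O$ vanishes. Thus $O$ is the product of an invertible upper triangular matrix $\Delta$ and a lower triangular matrix, in that order.

The first $j$ columns of $\Delta$ span the same space as the first $j$ coordinate vectors. Columns $j,\ldots,M$ of $\Delta$ span the same space as the corresponding columns of $O$. The projections of $x^+$ on these two spaces therefore have squared lengths $\sum_{i\le j}\alpha_i^+$ and $\sum_{i\ge j}\alpha_i^-$. Define $y^+$ and $\Delta'$ from $\beta^\pm$ in the same way, and put
\[
H=\begin{pmatrix}\Delta&0\\0&\Delta'\end{pmatrix}^{T}
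\begin{pmatrix}I&\sigma x^+(y^+)^T\\\sigma y^+(x^+)^T&I\end{pmatrix}
\begin{pmatrix}\Delta&0\\0&\Delta'\end{pmatrix}>0.
\]
The off-diagonal block has rank at most one, and (\ref{eq:table}) becomes
\begin{subequations}\label{eq:rank1}
\begin{align}
\sum_{i\le j,\;l\le k}m^+_{il}&=-4\log\Bigl(1-\sigma^2\sum_{i\le j}\alpha^+_i\sum_{l\le k}\beta^+_l\Bigr),\\
\sum_{i\ge j,\;l\ge k}m^-_{il}&=-4\log\Bigl(1-\sigma^2\sum_{i\ge j}\alpha^-_i\sum_{l\ge k}\beta^-_l\Bigr).
\end{align}
\end{subequations}

Now let $\mu=(\mu^-,\mu^+)$ be admissible, with row sums $r_j^\pm$. Divide one interval into consecutive pieces of lengths $r^-_1,\ldots,r^-_M$, and again into pieces of lengths $r^+_1,\ldots,r^+_M$. Let $c_{ij}$ be the length of the overlap of the $i^{\rm th}$ piece of the first division with the $j^{\rm th}$ piece of the second. These numbers depend continuously on $\mu$, and at most $2M-1$ of them are nonzero.

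Let $0<\varepsilon<1$. For each nonzero $c_{ij}$, take the scalar solution with $\sigma^2=1-e^{-c_{ij}/4}$ and
\begin{gather*}
\alpha^-_h=(1-\varepsilon)\delta_{hi}+\frac\varepsilon M,\qquad
\sigma^2\sum_{l\ge k}\beta^-_l=1-\exp\Bigl(-\frac{c_{ij}}{4r_i^-}\sum_{l\ge k}\mu^-_{il}\Bigr),\\
\alpha^+_h=(1-\varepsilon)\delta_{hj}+\frac\varepsilon M,\qquad
\sigma^2\sum_{l\le k}\beta^+_l=1-\exp\Bigl(-\frac{c_{ij}}{4r_j^+}\sum_{l\le k}\mu^+_{jl}\Bigr).
\end{gather*}
Form the direct sum of these solutions, adding summands with $H=I$ until the size is $d$. The pair of tables $\Psi_\varepsilon(\mu)$ of this direct sum is the sum of the pairs given by (\ref{eq:rank1}).

These formulae show that $\Psi_\varepsilon(\mu)$ is jointly continuous in $\varepsilon$ and $\mu$, up to and including $\varepsilon=0$. At $\varepsilon=0$, the term $(i,j)$ contributes the fraction $c_{ij}/r_i^-$ of row $i$ of $\mu^-$ and the fraction $c_{ij}/r_j^+$ of row $j$ of $\mu^+$. Thus $\Psi_0(\mu)=\mu$.

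Given an admissible $\mu_0$, take a closed ball of admissible pairs centred at $\mu_0$. For small $\varepsilon>0$, the map $\mu\mapsto\mu_0+\mu-\Psi_\varepsilon(\mu)$ sends this ball into itself. By Brouwer's theorem it has a fixed point, at which $\Psi_\varepsilon(\mu)=\mu_0$. This proves the first statement.

For the second statement, let $J$ and $J'$ be the sets of unprimed and primed indices. Write $H_{JJ}=WW^\dag$ and $H_{J'J'}=W'W'^\dag$, and form the strict contraction $W^{-1}H_{JJ'}(W'^\dag)^{-1}$. We call it $\rho^+$ when $W,W'$ are lower triangular, and $\rho^-$ when they are upper triangular. These two matrices have the same singular values. If $\rho^+_{[jk]}$ is the part of $\rho^+$ in the first $j$ block rows and first $k$ block columns, then (\ref{eq:table}) reads
\begin{equation}\label{eq:contr}
\sum_{i\le j,\;l\le k}m^+_{il}=-4\log\det\bigl(I-\rho^+_{[jk]}\rho^{+\dag}_{[jk]}\bigr).
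\end{equation}
The same holds for $m^-$ and $\rho^-$, counting from the opposite corner. The right-hand side increases strictly when a nonzero row or column is appended.

Let $\mu^+$ have its only positive entry at $(1,1)$. Let $\mu^-$ have the same total, and positive entries exactly at $(M-i,N-i)$ for $0\le i<M$. All other entries are zero. Suppose that this pair is a limit of pairs that occur. The totals are bounded, so the norms of the matrices $\rho^\pm$ stay away from $1$. Along a subsequence, they converge to strict contractions that have equal singular values and satisfy (\ref{eq:contr}) and its analogue for $\mu^\pm$.

By the strict monotonicity, the limit of $\rho^+$ vanishes outside its first block, and so has rank at most $d$. For the same reason, the limit of $\rho^-$ is nonzero exactly in the blocks $(M-i,N-i)$, and so has rank at least $M$. Hence $d\ge M$. If $d<M$, it follows that no admissible pair sufficiently close to $(\mu^-,\mu^+)$ occurs.

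\section{Conclusions}
We have shown that the quasigrammian dromions of the noncommutative DSI equations exist as bounded analytic functions for every matrix size and every Moyal product, and that the Grammian is invertible exactly when $H$ is positive definite. All incoming and outgoing dromions are given by the quasideterminants (\ref{eq:Hpm}). As was found for line solitons in \cite{Ham2,HO}, the scattering law is not deformed. Unlike line solitons, the asymptotic dromions themselves are deformed, and for $d=1$ and $|\hbar|>4\pi$ they decay more slowly than in the commutative case.

The asymptotic analysis assumes the distinct velocities (\ref{eq:order}), and the closed form (\ref{eq:closed}) is for $d=1$. We have not decided whether every admissible exchange of mass occurs when $\min(M,N)\le d\le2\min(M,N)-2$.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix}
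We give the proofs of properties (P1)-(P3) of section \ref{sec:eq}.

Let $f,g$ be bounded and holomorphic for $|\im z|<\delta$. The integral (\ref{eq:moyal}) is the limit as $\nu\to0^+$ of the same integral with the factor $e^{-\nu(k\cdot k+y\cdot y)}$ inserted. Choose $\varepsilon>0$ with $\varepsilon(1+\|\theta\|)<\delta/2$. By Stokes' theorem, the regularised integral is unchanged if we move to the contour
\[
\tilde k=k+\frac{\ii\varepsilon y}{\sqrt{1+|y|^2}},\qquad
\tilde y=y+\frac{\ii\varepsilon k}{\sqrt{1+|k|^2}},\qquad k,y\in\mathbb R^3.
\]
On this contour the Jacobian is bounded, and
\[
|e^{\ii\tilde k\cdot\tilde y}|
=\exp\Bigl(-\frac{\varepsilon|k|^2}{\sqrt{1+|k|^2}}-\frac{\varepsilon|y|^2}{\sqrt{1+|y|^2}}\Bigr).
\]
We may now let $\nu\to0$, which gives
\begin{equation}\label{eq:abs}
(f\star g)(z)=\iint f(z+\tfrac12\theta\tilde k)\,g(z+\tilde y)\,\mathcal K(k,y)\,\ud k\,\ud y,
\qquad|\mathcal K|\le Ce^{-\varepsilon(|k|+|y|)},
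\end{equation}
with $\mathcal K$ independent of $f$, $g$ and $z$. The right-hand side is bounded and holomorphic for $|\im z|<\delta/2$. Together with dominated convergence and Vitali's theorem, this proves (P1).

Suppose next that $f$ or $g$ lies in $\cI_\omega$, and let $\re z$ be large and in a sufficiently narrow cone about $\omega$. For small $c>0$ and $|k|+|y|\le c|z|$, the real part of the argument of that function in (\ref{eq:abs}) stays in its cone of decay and has size at least $|z|/2$. This part of the integral is therefore exponentially small in $|z|$. The bound on $\mathcal K$ shows that the rest is too. This proves (P2).

For (P3) we use Sj\"ostrand's theorem \cite{Sjo,Gro}, which concerns the Banach space $\mathcal W=M^{\infty,1}(\mathbb R^6)$. The space $C_b^r(\mathbb R^6)$ embeds continuously in $\mathcal W$ for large $r$, and $\mathcal W$ embeds continuously in the bounded continuous functions. The theorem states that $\mathcal W$ is a Banach algebra under composition of Weyl symbols, that its elements define bounded operators on $L^2(\mathbb R^3)$, and that an element is invertible in $\mathcal W$ whenever its operator is invertible.

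For $f\in\cA$, the operator $L_f:g\mapsto f\star g$ has Weyl symbol $f(z-\frac12\theta k)$, and $L_{f\star g}=L_fL_g$, $L_{f^\dag}=L_f^*$. Suppose that $L_f$ is invertible, and put
\[
\varsigma_y(z,k)=f(z+y-\tfrac12\theta k).
\]
By Cauchy's estimates, $y\mapsto\varsigma_y$ is a holomorphic map from a neighbourhood of $0\in\mathbb C^3$ into $\mathcal W$. Since $\varsigma_0$ is invertible, $y\mapsto\varsigma_y^{-1}$ is holomorphic and bounded on a small ball.

Composition of symbols commutes with translations. Hence $\varsigma_0^{-1}$, like $\varsigma_0$, is invariant under $(z,k)\mapsto(z+\frac12\theta c,k+c)$ for $c\in\mathbb R^3$, and so has the form $h(z-\frac12\theta k)$. For the same reason, $\varsigma_y^{-1}(z,0)=h(z+y)$ for real $y$. This extends $h$ to a bounded holomorphic function on a tube. Thus $h\in\cA$, and $h$ is the inverse of $f$.

Finally, the matrix in (P3) defines a self-adjoint operator that is bounded below by $c$. The same is true of its first diagonal entry, which is therefore invertible in $\cA$. The Schur complement of this entry is a smaller Hermitian matrix over $\cA$ whose operator is again bounded below by $c$. Induction on the size proves (P3).

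\end{document}
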